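\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbf D}
\newcommand{\N}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cI}{\mathcal I}
\newcommand{\g}{\mathfrak g}
\newcommand{\fL}{\mathfrak L}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\e}{\varepsilon}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Man}{\Delta\mathsf{Man}}
\newcommand{\VBV}{\Delta_P\mathsf{VBVect}}

\begin{document}

\begin{center}
{\LARGE\bf Graded manifolds of type $\Delta$ and\\[4pt] multiple vector bundles of minimal rank}
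\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Vishnyakova proved that graded manifolds of type $\Delta$ are equivalent to multiple vector bundles with odd vector fields subject to six conditions. We prove an equivalence that needs only commutation relations and non-degeneracy. For every choice of parities the bundles and the vector fields can be taken purely even, and the number of vector bundle structures can be taken equal to the largest total degree of a weight. We show that this number is optimal.

Our vector fields are indexed by the comparable pairs of a partially ordered set. For $\Z$-graded manifolds of degree $n$ we determine exactly for which such sets the two conditions suffice. The answer involves the links of the extremal elements and the fundamental group.
\end{abstract}

\section{Introduction}

\textsf{Graded manifolds of type $\Delta$.} Fix basic weights $\alpha_1,\dots,\alpha_r$, each of them even or odd. Let $\Delta$ be a finite set of non-negative integer combinations $\delta=\sum a_i(\delta)\alpha_i$ that contains $0$ and all $\alpha_i$. A graded manifold has type $\Delta$ if the weights of its local coordinates lie in $\Delta$. This notion, due to Vishnyakova \cite{V1}, includes $\mathbb N$-manifolds, graded bundles and multiple vector bundles. Put
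$$
|\delta|=\sum_i a_i(\delta),\qquad \ell=\max_{\delta\in\Delta}|\delta|,\qquad n_i=\max_{\delta\in\Delta}a_i(\delta),\qquad r'=\sum_i n_i .
$$
Then $\ell\le r'$, with equality only if $\Delta$ has a greatest element. If $\Delta$ consists of all weights of total degree at most $\ell$, then $r'=r\ell$.

\medskip
\noindent\textsf{Geometrization process.} One would like to describe graded manifolds as multiple vector bundles with additional structure. In degree $2$ this was done in \cite{LB,CM,J}. The main theorem of \cite{V1} treats every $\Delta$. It identifies the category $\Man$ with a category of $r'$-fold vector superbundles carrying $r'-r$ odd vector fields. These fields are linear over the base, commute and are non-degenerate (Properties 1--3 of \cite[Section 7.1]{V1}). They must also satisfy three conditions on their kernels and partial inverses (Properties 4--6).

For $r=1$ there is a second description, by $n$-fold vector bundles with an action of the symmetric group. Bruce, Grabowski and Rotkiewicz \cite{BGR} obtained it for graded bundles. Heuer and Jotz \cite{HJ} obtained it for $\mathbb N$-manifolds, with a purely even target. It is explained by means of coverings in \cite{V2}, and extended in \cite{GGR} to parities independent of the weights. A description by coalgebra bundles is given in \cite{BCM}.

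Three questions about the theorem of \cite{V1} arise. Can one manage with commutation relations and non-degeneracy alone? Can the target consist of ordinary manifolds and ordinary vector fields? How many vector bundle structures are needed?

\medskip
\noindent\textsf{Main result.} We index the vector bundle structures by a finite partially ordered set $P$. To each pair $a>b$ we attach an even vector field $X_{ab}$. We require only that these fields have the commutation relations of matrix units and be non-degenerate. This defines a category $\VBV$, and we construct a fully faithful functor $\F:\Man\to\VBV$. We prove the following.

\begin{enumerate}
\item The functor $\F$ is an equivalence if each component of $P$ is \emph{admissible} (Theorem \ref{main}). This means that the link of each minimal element is connected, the link of each maximal element has at most two components, and the fundamental group has no non-trivial finite-dimensional representation. For $\Z$-graded manifolds of degree $n\ge2$, admissibility is also necessary (Theorem \ref{converse}).
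\item Chains are admissible. For example, $\mathbb N$-manifolds of degree $n$ are equivalent to ordinary $n$-fold vector bundles with $n-1$ non-degenerate vector fields satisfying the Serre relations. The vector fields of \cite{V1} correspond to stars, which are not admissible once they have three elements. For stars we replace Properties 4--6 by one commutator identity.
\item For every $\Delta$ and all parities, $\Man$ is equivalent to a category of ordinary $\ell$-fold vector bundles with ordinary vector fields. Among these fields are Euler fields that record the remaining gradings. No faithful functor that preserves products and bases can use fewer than $\ell$ vector bundle structures (Theorem \ref{minimal}). If $\Delta$ has a greatest element, we also find the minimal numbers of vector fields and of coordinates.
\end{enumerate}
As in \cite{V1}, we do not consider a homological vector field on the graded manifold itself.

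Several ideas come from earlier work. The functor $\F$ is a form of the polarization of \cite{BGR,V1}. We write it by means of maps from an odd vector space, on which the general linear group acts as in \cite{KS}. Completing Lefschetz operators to $\fsl_2$-triples is the method of \cite{LL}. Extending a representation of a Borel subgroup one simple root at a time goes back to \cite{CPS}. Our use of trees and of the fundamental group is a Lie algebra analogue of the presentations of symmetric groups in \cite{RTV}.

\section{Graded manifolds and partially ordered sets}

\subsection{Graded manifolds of type $\Delta$}

We work in the smooth category over $\K=\mathbb R$ or in the holomorphic category over $\K=\mathbb C$. The parity of a weight is defined by additivity. A \emph{graded domain of type $\Delta$} is an open set in some $\K^m$ together with the free supercommutative algebra, over its sheaf of functions, on finitely many generators $\xi_j$. Each $\xi_j$ has a weight $\delta_j\in\Delta\setminus\{0\}$ and the parity of that weight. Graded manifolds of type $\Delta$ are glued from such domains, and morphisms preserve weights. The same definition applies to any finite set of non-negative weights containing $0$.

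An \emph{$n$-fold vector bundle} is a graded manifold with weights in $\{0,1\}^n$. Here we allow a coordinate of non-zero weight to have either parity. The bundle is \emph{ordinary} if all its coordinates are even. Ordinary bundles are the multiple vector bundles of classical geometry \cite{GR}.

\subsection{Admissible partially ordered sets}

Let $P$ be a finite partially ordered set. An \emph{edge} is a pair of distinct comparable elements. Connectedness, components and spanning trees refer to the graph with these edges. The \emph{link} $L(c)$ is the set of elements joined to $c$ by an edge. If $c$ is neither minimal nor maximal, then $L(c)$ is connected.

Suppose that $P$ is connected, and let $\tau$ be a spanning tree. The fundamental group $\pi_1(P)$ of the order complex has generators $g_{ab}$, where $a>b$, and relations
\begin{equation}\label{pi}
g_{ab}g_{bc}=g_{ac}\quad(a>b>c),\qquad g_{ab}=1\quad(\{a,b\}\in\tau).
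\end{equation}

\begin{definition}
A connected partially ordered set $P$ is \emph{admissible} if
\begin{itemize}
\item[(A1)] the link of each minimal element has at most one component;
\item[(A2)] the link of each maximal element has at most two components;
\item[(A3)] every finite-dimensional representation of $\pi_1(P)$ over $\K$ is trivial.
\end{itemize}
\end{definition}

A set with a least element $c$ is simply connected, so it is admissible exactly when $P\setminus\{c\}$ is connected or empty. In particular every chain is admissible. A \emph{star} has a least element, and its other elements are pairwise incomparable. It is admissible only if it has at most two elements.

\subsection{The category $\VBV$}\label{data}

Let $P$ have components $P_1,\dots,P_s$. Fix integer linear forms $d_1,\dots,d_s$ on $\bigoplus\Z\alpha_i$ such that
$$
d_t(\alpha_i)\ge0,\qquad \sum_t d_t(\alpha_i)>0,\qquad d_t(\delta)\le |P_t|\quad\text{for }\delta\in\Delta .
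$$
Introduce an odd basic weight $\e_a$ for each $a\in P$, write $\e_I=\sum_{a\in I}\e_a$, and put
$$
\cI(\delta)=\{I\subset P:\ |I\cap P_t|=d_t(\delta)\text{ for all }t\},\qquad
\Delta_P=\{\e_I+\delta:\ \delta\in\Delta,\ I\in\cI(\delta)\}.
$$
A graded manifold $\D$ of type $\Delta_P$ is a $|P|$-fold vector bundle with an additional $\Z^r$-grading.

Write $\cO=\bigoplus\cO_\delta$ for the decomposition of its structure sheaf by the $\Z^r$-weight. Each $\cO_\delta$ is locally free of finite rank over the sheaf $\cO_0$ of functions on the base. Let $\cJ=\bigoplus_{\delta\ne0}\cO_\delta$ and $C=\cJ/\cJ^2$. The classes of the coordinates form a local basis of $C$. The component $C_{I,\delta}$ of weight $\e_I+\delta$ is called a \emph{core}, and $C_\delta=\bigoplus_IC_{I,\delta}$. The Euler field $H_a$ multiplies a homogeneous function by the coefficient of $\e_a$ in its weight.

A vector field of weight $\e_a-\e_b$, with $a\ne b$, annihilates $\cO_0$ and is therefore $\cO_0$-linear. It acts on $C$, and it annihilates $C_{I,\delta}$ unless $b\in I$ and $a\notin I$. We call it \emph{non-degenerate} if in this remaining case it always maps $C_{I,\delta}$ isomorphically onto $C_{(I\setminus\{b\})\cup\{a\},\delta}$.

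\begin{definition}
A \emph{$P$-structure} on $\D$ is a family of even non-degenerate vector fields $X_{ab}$ of weights $\e_a-\e_b$, one for each pair $a>b$, with the commutation relations of matrix units. That is, $[X_{ab},X_{bc}]=X_{ac}$ for $a>b>c$, and two fields commute if their indices do not form such a chain.

The objects of $\VBV$ are the graded manifolds of type $\Delta_P$ with a $P$-structure. Its morphisms are the morphisms of graded manifolds that commute with all $X_{ab}$.
\end{definition}

It is enough to require non-degeneracy when $a$ covers $b$. Indeed, let $a>b>c$, $c\in I$ and $a\notin I$. On $C_{I,\delta}$ the field $X_{ac}$ equals $X_{ab}X_{bc}$ if $b\notin I$, and $-X_{bc}X_{ab}$ if $b\in I$.

\section{Examples}

\subsection{Example 1}\label{ex1}
\emph{Chains.} Let $s=r$, let $d_i=a_i$, and let $P_i$ be a chain with $n_i$ elements. Then $I$ determines $\delta$. So $\D$ is an $r'$-fold vector bundle with no additional grading, and $\Delta_P$ is the weight system $\Delta'$ of \cite{V1}.

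Put $X_a=X_{a^+a}$, where $a^+$ is the successor of $a$. The Serre relations present the Lie algebra of strictly triangular matrices \cite[Theorem 9.11]{K}. Half of the cubic relations hold automatically, since $[X_a,[X_a,X_{a^+}]]$ has the coefficient $-2$ at $\e_a$ and thus annihilates all coordinates. Hence a $P$-structure is the same as $r'-r$ even non-degenerate fields $X_a$, of weights $\e_{a^+}-\e_a$, with
\begin{equation}\label{serre}
[X_a,X_b]=0\quad(b\ne a^+,\ a\ne b^+),\qquad [X_{a^+},[X_{a^+},X_a]]=0 .
\end{equation}
If all $\alpha_i$ are odd, then $\D$ is ordinary.

\subsection{Example 2}\label{ex2}
\emph{Ordinary $\ell$-fold vector bundles.} Let $d_1(\delta)=|\delta|$, and let $d_2(\delta)$ be the sum of the $a_i(\delta)$ over the even basic weights. Let $P_t$ be a chain with $\max_\Delta d_t$ elements, and omit $P_2$ if $d_2=0$. The parity of $\e_I+\delta$ is $d_1(\delta)+d_2(\delta)+\bar\delta$, which is always even.

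Keeping only the weights $\e_a$ with $a\in P_1$, we can regard $\D$ as an ordinary $\ell$-fold vector bundle over the same base. The other gradings are recorded by their Euler fields. All the additional structure then consists of ordinary vector fields.

\subsection{Example 3}\label{ex3}
\emph{Stars.} Modify Example 1 by taking for $P_i$ a star with $n_i$ elements. A $P$-structure then consists of $r'-r$ commuting non-degenerate fields.

Reverse the parity in the $r$ directions given by the least elements; see \cite{Vo}. In one of these directions each of our fields is the vertical lift of a section, and in the others it is linear. It therefore becomes an odd vector field, and we obtain exactly the bundles with Properties 1--3 of \cite{V1}. The functor constructed below becomes the functor of \cite{V1}: the reversion replaces $\theta_c$, for each least element $c$, by an even variable of square zero. Our proofs do not use this translation.

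\section{A functor $\F$ from $\Man$ to $\VBV$}

\subsection{Construction of $\F$}

Let $\Lambda$ be the Grassmann algebra on odd variables $\theta_a$, $a\in P$. Number the elements of $P$ in some way, to fix the monomials $\theta^I$. Let $\Lambda_\delta$ be the span of the $\theta^I$ with $I\in\cI(\delta)$.

To a graded domain $\mathcal U$ with coordinates $(x,\xi_j)$ we assign the domain $\F(\mathcal U)$ with the same base and with coordinates $(x,\xi_{j,I})$. Here $I\in\cI(\delta_j)$, and $\xi_{j,I}$ has weight $\e_I+\delta_j$. The formula
$$
\ev(\xi_j)=\sum_{I\in\cI(\delta_j)}\xi_{j,I}\,\theta^I
$$
preserves parity, so it defines a homomorphism of $\cO_0$-algebras $\ev:\cO_{\mathcal U}\to\cO_{\F(\mathcal U)}\otimes\Lambda$. If $h$ has weight $\delta$, then $\ev(h)\in\cO_\delta\otimes\Lambda_\delta$, and its coefficient at $\theta^I$ has weight $\e_I+\delta$.

For a morphism $\varphi$ of domains there is thus a unique morphism $\F(\varphi)$ with
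$$
(\F(\varphi)^*\otimes1)\circ\ev=\ev\circ\,\varphi^* .
$$
By uniqueness $\F$ respects composition. Gluing, we obtain a functor $\N\mapsto\F(\N)$ that preserves bases and finite products.

For $a,b$ in the same component of $P$, define an even $\cO_0$-linear vector field $X_{ab}$ by
\begin{equation}\label{X}
(X_{ab}\otimes1)\circ\ev=\Big(1\otimes\theta_b\frac{\partial}{\partial\theta_a}\Big)\circ\ev .
\end{equation}
Once imposed on coordinates, this identity holds on all functions. So $X_{ab}$ is globally defined and commutes with every $\F(\varphi)$. Put $\g=\bigoplus_t\gl(P_t)$, with matrix units $e_{ab}$. For fixed $j$, the $X_{ab}$ act on the span of the $\xi_{j,I}$ as the $e_{ab}$ act on the simple $\g$-module
$$
W_{\delta_j},\qquad\text{where}\quad W_\delta=\Lambda_\delta^*\simeq\bigotimes_t{\bigwedge}^{d_t(\delta)}\K^{P_t}.
$$

\begin{definition}
A \emph{$\g$-bundle} is a graded manifold of type $\Delta_P$ with an action of $\g$ by even vector fields, in which $e_{ab}$ acts by a field $X_{ab}$ of weight $\e_a-\e_b$ and $X_{aa}=H_a$. Morphisms of $\g$-bundles commute with the action.
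\end{definition}

Thus $\F(\N)$ is a $\g$-bundle. In any $\g$-bundle the stalks of $\cO_\delta$ are weight modules with finitely many weights. They are therefore sums of finite-dimensional simple modules. The weights of $C_\delta$ are those of $W_\delta$, and they form one orbit of the Weyl group. Hence
\begin{equation}\label{core}
C_\delta\simeq E_\delta\otimes W_\delta,\qquad E_\delta=\Hom_\g(W_\delta,C_\delta)\simeq C_{I,\delta}.
\end{equation}
In particular the fields $X_{ab}$ with $a>b$ form a $P$-structure, and $\F$ takes values in $\VBV$.

\subsection{Graded manifolds and $\g$-bundles}

For a $\g$-bundle and $\delta\in\Delta$, let $R_\delta=\Hom_\g(W_\delta,\cO_\delta)$. This is the sheaf of all $f\in\cO_\delta\otimes\Lambda_\delta$ on which $X_{ab}\otimes1$ and $1\otimes\theta_b\,\partial/\partial\theta_a$ agree for all $a,b$.

\begin{proposition}\label{inv}
For the $\g$-bundle $\F(\N)$ and $\delta\in\Delta$, the map $\ev:(\cO_\N)_\delta\to R_\delta$ is an isomorphism.
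\end{proposition}

\begin{proof}
Work in a chart and fix $I\in\cI(\delta)$. For $f\in R_\delta$ let $f_I$ be its term containing $\theta^I$. Since $W_\delta$ is simple, $f_I$ determines $f$. The term $f_I$ is an $\cO_0$-linear combination of products
\begin{equation}\label{prod}
(\xi_{j_1,I_1}\theta^{I_1})\cdots(\xi_{j_m,I_m}\theta^{I_m}),\qquad I=I_1\sqcup\dots\sqcup I_m,\quad \textstyle\sum_k\delta_{j_k}=\delta .
\end{equation}
Taken up to the order of the factors, these products are linearly independent. The factor $\xi_{j,J}\theta^J$ has the parity of $\xi_j$. So there is an $\cO_0$-linear map sending (\ref{prod}) to $\xi_{j_1}\cdots\xi_{j_m}$. It sends $\ev(\xi_{j_1}\cdots\xi_{j_m})_I$ to a positive integer multiple of $\xi_{j_1}\cdots\xi_{j_m}$. Hence $\ev$ is injective.

In the chart, the action of $\g$ on $\cO_\delta\otimes\Lambda_\delta$ comes from an algebraic action of $\prod GL(P_t)$ that fixes each $\ev(\xi_j)$. This group is Zariski connected, so it fixes $f$. In particular $f_I$ is fixed by the group $\Sigma$ of permutations of $I$ that preserve each $I\cap P_t$.

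An element $\sigma\in\Sigma$ sends $\xi_{j,J}\theta^J$ to $\xi_{j,\sigma J}\theta^{\sigma J}$. For fixed $j_1,\dots,j_m$, the group $\Sigma$ is transitive on the ordered partitions occurring in (\ref{prod}). So the average of (\ref{prod}) over $\Sigma$ is a multiple of $\ev(\xi_{j_1}\cdots\xi_{j_m})_I$. It follows that $f_I=\ev(h)_I$ for some $h$, and then $f=\ev(h)$.
\end{proof}

\begin{proposition}\label{equiv}
The functor $\F$ is an equivalence between $\Man$ and the category of $\g$-bundles.
\end{proposition}

\begin{proof}
Let $\psi:\F(\N)\to\F(\N')$ be a morphism of $\g$-bundles. Then $\psi^*\otimes1$ preserves the sheaves $R_\delta$. Locally define $\varphi$ by the same map of bases and by $\varphi^*\eta=\ev^{-1}(\psi^*\otimes1)\ev(\eta)$ for the coordinates $\eta$ of $\N'$. Then $\F(\varphi)=\psi$. By Proposition \ref{inv} such a $\varphi$ is unique, so the local solutions glue. Thus $\F$ is fully faithful.

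Let $\D$ be a $\g$-bundle. By complete reducibility the maps $R_\delta\to E_\delta$ are surjective. Lift local bases of the $E_\delta$ to elements $\sum_I\xi_{j,I}\theta^I$ of the $R_\delta$. By (\ref{core}) the classes of the homogeneous functions $\xi_{j,I}$ form a basis of $C$. These functions generate $\cO$ over $\cO_0$, by induction on $|\delta|$. They generate it freely, as one sees by comparing ranks in each weight. So they are coordinates, and $\g$ acts on them by (\ref{X}).

Therefore $\D$ is covered by $\g$-bundles of the form $\F(\mathcal U)$. By full faithfulness the transition maps come from unique isomorphisms of graded domains, and these satisfy the cocycle condition. They define $\N$ with $\F(\N)\simeq\D$.
\end{proof}

\section{Additional structures on the objects of $\VBV$}

Throughout this section $\D$ is an object of $\VBV$. Our aim is to extend its $P$-structure to an action of $\g$.

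\subsection{The opposite vector fields}

\begin{proposition}\label{opp}
For $a>b$ there is a unique even vector field $X_{ba}$ of weight $\e_b-\e_a$ with $[X_{ab},X_{ba}]=H_a-H_b$. Morphisms in $\VBV$ commute with these fields.
\end{proposition}

\begin{proof}
Put $X=X_{ab}$ and $H=H_a-H_b$. On $C$ the eigenvalues of $H$ lie in $\{0,\pm1\}$. The operator $X$ maps the $(-1)$-eigensheaf isomorphically onto the $(+1)$-eigensheaf and annihilates the other two. So $X$ and $H$ extend to an action of $\fsl_2$ on $C$, and hence on its supersymmetric powers $\cJ^m/\cJ^{m+1}$.

Consequently $X^k$ maps the $(-k)$-eigensheaf of $H$ isomorphically onto the $k$-eigensheaf in each of these quotients. The powers of $\cJ$ give a finite filtration of each $\cO_\delta$, so the same is true in $\cO_\delta$. This yields the Lefschetz decomposition
$$
\cO_\delta=\bigoplus_{0\le j\le k}X^jK_k,\qquad K_k=\{p\in\cO_\delta:\ Hp=-kp,\ X^{k+1}p=0\}.
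$$
By the representation theory of $\fsl_2$, there is exactly one operator $Y$ completing $X,H$ to an $\fsl_2$-triple on $\cO_\delta$. It is given by
\begin{equation}\label{Y}
Y(X^jp)=j(k-j+1)X^{j-1}p,\qquad p\in K_k .
\end{equation}
This operator is $\cO_0$-linear and even, and has weight $\e_b-\e_a$.

Formula (\ref{Y}) shows that a linear map between two such modules commutes with $Y$ as soon as it commutes with $X$ and $H$. Apply this to the multiplication $\cO_\gamma\otimes\cO_\delta\to\cO_{\gamma+\delta}$ to see that $Y$ is a derivation. Apply it to pull-back by a morphism to obtain the last assertion.
\end{proof}

\subsection{Trees}\label{trees}

All our fields are $\cO_0$-linear, so identities between them can be checked at each point $x$ of the base. Fix $x$ and evaluate the coefficients at $x$. This turns $\cO$ into a finitely generated free supercommutative algebra. Let $\fL$ be the Lie algebra of its even derivations of $\Z^r$-weight zero. It is finite-dimensional and graded by $\bigoplus\Z\e_a$. It contains all $H_a$, and the fields $X_{ab},X_{ba}$ of every edge. The uniqueness in Proposition \ref{opp} holds in $\fL$ too. We use three facts.

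\begin{itemize}
\item[(F1)] An element of $\fL$ whose weight has a coefficient $\le-2$ is zero, because it annihilates all generators.
\item[(F2)] Let $(e,h,f)$ be an $\fsl_2$-triple in $\fL$, and let $[h,Z]=-mZ$ with $m\ge0$. Then $[f,Z]=0$ if and only if $(\ad e)^{m+1}Z=0$. This holds in every finite-dimensional $\fsl_2$-module.
\item[(F3)] The fields of two disjoint edges commute. For the given fields this is part of the definition, and for the opposite fields it follows from (F2) with $m=0$.
\end{itemize}

A \emph{frame} on a subset $A\subset P$ is a homomorphism $\rho:\gl(A)\to\fL$ such that $\rho(e_{aa})=H_a$ and $\rho(e_{ab})$ has weight $\e_a-\e_b$. It \emph{fits} an edge $\{a,b\}$ if $\rho(e_{ab})=X_{ab}$ and $\rho(e_{ba})=X_{ba}$. By the uniqueness just mentioned, the second equality follows from the first when $a>b$. Two frames that fit the edges of one spanning tree of $A$ coincide.

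\begin{lemma}\label{add}
Let $\rho$ be a frame on $A$, and let $\{c,v\}$ be an edge with $c\in A$ and $v\notin A$. Suppose that $X_{vc}$ commutes with $\rho(\fsl(A\setminus\{c\}))$. If $A\ne\{c\}$, suppose also that $[X_{cv},\rho(e_{ca})]=0$ for some $a\in A\setminus\{c\}$. Then $\rho$ extends to a frame on $A\cup\{v\}$ that fits $\{c,v\}$.
\end{lemma}

\begin{proof}
List the elements as $v,c,a,\dots$. Put $e_1=X_{vc}$ and $f_1=X_{cv}$. For $i\ge2$ let $e_i,f_i$ be the images under $\rho$ of the remaining Chevalley generators.

We have $[e_1,f_2]=0$ by (F1), and $[f_1,e_2]=0$ by assumption. For $i\ge3$ the element $e_1$ commutes with $e_i$ and $f_i$, and so does $f_1$ by (F2). Thus $[e_i,f_j]=0$ for all $i\ne j$, and (F2) gives the Serre relations. By Serre's theorem we obtain a homomorphism from $\fsl(A\cup\{v\})$. Extend it by $e_{pp}\mapsto H_p$.
\end{proof}

\begin{lemma}\label{tree}
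Let $\tau$ be a tree made of edges of $P$. Suppose that for each vertex $c$ there is a frame on $c$ and its neighbours in $\tau$ that fits the edges of $\tau$ at $c$. Then there is a frame on the vertex set of $\tau$ that fits all edges of $\tau$.
\end{lemma}

\begin{proof}
Remove a leaf $v$, attached at $c$. By induction there is a frame $\rho$ on the remaining set $A$. The algebra $\rho(\fsl(A\setminus\{c\}))$ is generated by elements of two kinds. The first are the fields of the edges of $\tau$ not containing $c$, and they commute with $X_{vc}$ by (F3). The second are the elements $[X_{ac},X_{ca'}]$, where $a,a'\in A$ are distinct neighbours of $c$ in $\tau$. They commute with $X_{vc}$, as we see in the frame given at $c$. That frame also gives $[X_{cv},X_{ca}]=0$ for any such neighbour $a$. Now apply Lemma \ref{add}.
\end{proof}

\subsection{Links}

\begin{lemma}\label{link}
Suppose that $P_t$ satisfies \emph{(A1)} and \emph{(A2)}. For each $c\in P_t$ there is a frame $\rho_c$ on $L(c)\cup\{c\}$ that fits all edges at $c$.
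\end{lemma}

\begin{proof}
First, every chain $p>q>u$ has a frame that fits all three of its edges. Indeed, $(\ad X_{pq})^2X_{qu}=0$, so $[X_{qp},X_{qu}]=0$ by (F2). Lemma \ref{add} gives a frame that fits $\{p,q\}$ and $\{q,u\}$. It fits $\{p,u\}$ because $X_{pu}=[X_{pq},X_{qu}]$. Any frame that fits two edges of a three-element chain therefore fits the third.

Next let $A\subset L(c)$ be connected. We show by induction on $|A|$ that $A\cup\{c\}$ has a frame that fits all its edges. This is clear if $|A|=1$. Otherwise write $A=A'\cup\{v\}$, where $A'$ is connected and $v$ is comparable with some $a\in A'$. Consider the tree formed by $\{a,v\}$ and the edges from $c$ to $A'$. The hypothesis of Lemma \ref{tree} holds at $c$ by induction, and at $a$ because $\{c,a,v\}$ is a chain. At the leaves it holds trivially.

The resulting frame fits $\{c,v\}$, by the first paragraph. So it fits all edges at $c$. It fits every edge of $A$ as well, since such an edge forms a chain with $c$.

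This proves the lemma unless $c$ is maximal and $L(c)$ has two components $A_1,A_2$. In that case choose spanning trees of $A_1,A_2$, and join $c$ to one element $a_i$ of each $A_i$. At the vertices of $A_i$ the hypothesis of Lemma \ref{tree} holds by the frame on $A_i\cup\{c\}$. At $c$ it holds by Lemma \ref{add}, since $[X_{ca_1},X_{ca_2}]=0$ is one of the given relations. The resulting frame restricts to the frames on both sets $A_i\cup\{c\}$, so it fits all edges at $c$.
\end{proof}

\subsection{The fundamental group}

Continue to assume (A1) and (A2) for $P_t$, and fix a spanning tree $\tau$ of $P_t$. Lemmas \ref{tree} and \ref{link} give a frame $\rho$ on $P_t$ that fits the edges of $\tau$. Regard $\fL$ as an $\fsl(P_t)$-module by means of $\rho$.

\begin{lemma}\label{adj}
Let $a>b$ in $P_t$, and put $A=P_t\setminus\{a,b\}$. Then $X_{ab}$ commutes with $\rho(\fsl(A))$. Moreover $X_{ab}=u^{ab}(e_{ab})$ for a unique module map $u^{ab}:\fsl(P_t)\to\fL$.
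\end{lemma}

\begin{proof}
If $\{a,b\}\in\tau$, take $u^{ab}=\rho$. Assume that $\{a,b\}\notin\tau$. Join $p,q\in A$ if $\{p,q\}\in\tau$, or if both are $\tau$-neighbours of $a$, or if both are $\tau$-neighbours of $b$. This graph on $A$ is connected, so the corresponding $e_{pq}$ generate $\fsl(A)$. In the first case $\rho(e_{pq})$ commutes with $X_{ab}$ by (F3). In the second case $\rho(e_{pq})=\rho_a(e_{pq})$ commutes with $X_{ab}=\rho_a(e_{ab})$. The third case is similar.

The frames $\rho_a$ and $\rho_b$ also show that $X_{ab}$ commutes with $\rho(e_{ap})$ for a $\tau$-neighbour $p$ of $a$, and with $\rho(e_{qb})$ for a $\tau$-neighbour $q$ of $b$. Taking commutators with $\rho(\fsl(A))$, we get the same for all $p,q\in A$. Then $X_{ab}$ commutes with $\rho(e_{ab})$ too.

So $X_{ab}$ is zero or a highest weight vector of weight $\e_a-\e_b$, for an ordering that puts $a$ first and $b$ last. As $\fL$ is finite-dimensional, $X_{ab}$ generates zero or a copy of the adjoint module.
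\end{proof}

\begin{proposition}\label{ext}
If $P_t$ is admissible, then $\rho$ fits all edges of $P_t$.
\end{proposition}

\begin{proof}
Let $\fL^m$ consist of the $Z\in\fL$ with $Z(\cJ)\subset\cJ^{m+1}$. Then $\fL^0=\fL$, $[\fL^m,\fL^{m'}]\subset\fL^{m+m'}$, and $\fL^m=0$ for large $m$. We prove by induction on $m$ that $X_{ab}-\rho(e_{ab})\in\fL^m$ for all $a>b$.

\emph{Step 1, the cores.} Put $n=|P_t|$ and $k=d_t(\delta)$. As in (\ref{core}), the fibre of $C_\delta$ at $x$ is a module of the form $E\otimes\bigwedge^k\K^{P_t}$. If $k=0$ or $k=n$, then $X_{ab}$ and $\rho(e_{ab})$ both annihilate it.

Let $0<k<n$, and put $A=P_t\setminus\{a,b\}$. The source and the target of $X_{ab}$ are both of the form $E\otimes\bigwedge^{k-1}\K^A$. By Lemma \ref{adj} and Schur's lemma, $X_{ab}$ acts as $g_{ab}\otimes e_{ab}$. Here $g_{ab}\in GL(E)$ by non-degeneracy, and $g_{ab}=1$ on the edges of $\tau$.

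For $a>b>c$, apply $[X_{ab},X_{bc}]=X_{ac}$ to the basis vector indexed by a set $I$ with $c\in I$ and $a\notin I$. If $k\le n-2$ we can take $b\notin I$, which gives $g_{ab}g_{bc}=g_{ac}$. If $k=n-1$, then $b\in I$, which gives $g_{bc}g_{ab}=g_{ac}$. So either the $g_{ab}$ or their inverses satisfy (\ref{pi}). By (A3) all $g_{ab}$ equal $1$. This proves the claim for $m=1$.

\emph{Step 2, the higher terms.} Assume the claim for some $m\ge1$. The module maps $v^{ab}=u^{ab}-\rho$ take values in $\fL^m$, because the adjoint module is simple. Substitute $X_{ab}=\rho(e_{ab})+v^{ab}(e_{ab})$, and the analogous expressions, into $[X_{ab},X_{bc}]=X_{ac}$. We obtain
$$
v^{ab}(e_{ac})+v^{bc}(e_{ac})\equiv v^{ac}(e_{ac})\pmod{\fL^{m+1}} .
$$
By simplicity again, $v^{ab}+v^{bc}\equiv v^{ac}$. Also $v^{ab}=0$ on the edges of $\tau$. Hence the $v^{ab}$ define a homomorphism from $\pi_1(P_t)$ to the additive group of $\Hom(\fsl(P_t),\fL^m/\fL^{m+1})$. This is a linear group, so the homomorphism is trivial by (A3). The claim follows for $m+1$.
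\end{proof}

\section{Equivalence of categories}

\subsection{Admissibility is sufficient}

\begin{theorem}\label{main}
Let $\Delta$ be a weight system with any parities, and let $P,d_1,\dots,d_s$ be as in Section \ref{data}. The functor $\F:\Man\to\VBV$ is fully faithful. If all components of $P$ are admissible, it is an equivalence of categories.
\end{theorem}

\begin{proof}
In a $\g$-bundle, the fields of the edges and the $H_a$ generate the action of $\g$. By Proposition \ref{opp}, every morphism in $\VBV$ between $\g$-bundles is therefore $\g$-equivariant. So $\F$ is fully faithful by Proposition \ref{equiv}.

Let the components be admissible, and let $\D$ be an object of $\VBV$. Choose a spanning tree in each component. For distinct $a,b$ in one component, let $a,p,q,\dots,b$ be the path between them in the tree, and assign to $e_{ab}$ the vector field $[\cdots[X_{ap},X_{pq}],\dots]$. At every point of the base this field equals $\rho(e_{ab})$.

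By Proposition \ref{ext} we obtain actions of the algebras $\gl(P_t)$ that extend the $P$-structure. They commute with one another by (F3). Thus $\D$ is a $\g$-bundle, and Proposition \ref{equiv} applies.
\end{proof}

Examples 1 and 2 give the following consequences.

\begin{corollary}
The category $\Man$ is equivalent to the category of $r'$-fold vector bundles of Section \ref{ex1}, with $r'-r$ non-degenerate vector fields satisfying \emph{(\ref{serre})}. In particular, $\mathbb N$-manifolds of degree $n$ are equivalent to ordinary $n$-fold vector bundles with $n-1$ such fields.
\end{corollary}

\begin{corollary}\label{ordinary}
For every $\Delta$ and all parities, $\Man$ is equivalent to the category of ordinary $\ell$-fold vector bundles with vector fields described in Section \ref{ex2}.
\end{corollary}

For stars we can describe the image of $\F$. By Section \ref{ex3}, the next identity replaces Properties 4--6 of \cite{V1}.

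\begin{proposition}
Suppose that all components of $P$ are stars. An object of $\VBV$ is isomorphic to some $\F(\N)$ if and only if, in each component with least element $c$,
$$
[[X_{ic},X_{cj}],X_{kc}]=0\qquad\text{for all }i,j,k>c\text{ with }j\notin\{i,k\}.
$$
\end{proposition}

\begin{proof}
The identity holds for matrix units, so it is necessary. Conversely, its case $i=k$ gives $[X_{ci},X_{cj}]=0$ by (F2). Together with the case of distinct $i,j,k$, this allows us to add the leaves one at a time by Lemma \ref{add}. At each point we get a frame that fits all edges of the star. The proof ends as that of Theorem \ref{main}.
\end{proof}

\subsection{Admissibility is necessary}

\begin{theorem}\label{converse}
Fix $t$. Suppose that there are basic weights $\alpha,\alpha'$, possibly equal, such that $\alpha+\alpha'\in\Delta$, $d_t(\alpha)=d_t(\alpha')=1$, and $d_u(\alpha)=d_u(\alpha')=0$ for $u\ne t$. If $\F$ is an equivalence, then $P_t$ is admissible.

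In particular, let $\Delta=\{0,\alpha,\dots,n\alpha\}$ with $n\ge2$, let $P$ be connected with at least $n$ elements, and let $d_1(\alpha)=1$. Then $\F$ is an equivalence if and only if $P$ is admissible.
\end{theorem}

\begin{proof}
If $P_t$ is not admissible, we construct a $P$-structure that does not extend to an action of $\g$. The base will be a point, and the fields of the other components will be zero.

\emph{Case 1, \emph{(A3)} fails.} Let $g_{ab}\in GL(E)$ be a non-trivial solution of (\ref{pi}). Take the space of coordinates $E\otimes\K^{P_t}$, with weights $\e_a+\alpha$, and put $X_{ab}=g_{ab}\otimes e_{ab}$. This is a $P$-structure. Compose the isomorphisms $X_{ab}$ between the cores, or their inverses, along a closed path of edges. In a $\g$-bundle the result is always the identity, by (\ref{core}). Here it is the monodromy of a non-trivial representation.

\emph{A twisting construction.} Now assume (A3), and let $c$ be a minimal or maximal element. Distinct components of $L(c)$ lie in distinct components of $P_t\setminus\{c\}$. To see this, count with signs the passages of a closed path between $c$ and one component of $L(c)$. This count vanishes on the boundary of every three-element chain, so it defines a homomorphism $\pi_1(P_t)\to\Z$. If the assertion failed, this homomorphism would be non-zero, contrary to (A3).

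Let $B_1,\dots,B_m$ be the components of $P_t\setminus\{c\}$. Then $L(c)$ has $m$ components, and we choose $a_j\in B_j\cap L(c)$.

Consider the $\g$-bundle with coordinates $y_a$, $y'_a$ and $z_{ab}=-z_{ba}$, for $a,b\in P_t$. Their weights are $\e_a+\alpha$, $\e_a+\alpha'$ and $\e_a+\e_b+\alpha+\alpha'$. The field $X_{pq}$ replaces the index $q$ by $p$. Define an automorphism $\sigma$ of the algebra of functions by
$$
\sigma(z_{ab})=\begin{cases} z_{ab}+y_ay'_b&\text{if $c$ is minimal},\\ 2z_{ab}&\text{if $c$ is maximal},\end{cases}
\qquad a\in B_1,\ b\in B_2,
$$
and let it fix the other coordinates. It commutes with $X_{pq}$ whenever $p,q$ lie in one $B_j$. Put $X'_{pq}=\sigma X_{pq}\sigma^{-1}$ for the edges in $B_1\cup\{c\}$, and $X'_{pq}=X_{pq}$ for all other edges.

The fields $X'_{pq}$ with $p>q$ form a $P$-structure. Non-degeneracy and the relations inside each $B_j\cup\{c\}$ are clear. Since $c$ is extremal, it remains to check that two fields commute when their edges lie in $B_1\cup\{c\}$ and in $B_j\cup\{c\}$, $j\ne1$. If one of the edges avoids $c$, its field commutes with $\sigma$, and the claim follows.

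Suppose that both edges contain $c$. If $c$ is minimal, the commutator vanishes by (F1). If $c$ is maximal, it is linear in the coordinates and its weight has the coefficient $2$ at $\e_c$. No coordinate has such a coefficient, so the commutator vanishes again.

\emph{Case 2, $c$ is minimal and $m\ge2$.} Put $a=a_1$ and $b=a_2$. The opposite fields of Proposition \ref{opp} are $X'_{ca}=\sigma X_{ca}\sigma^{-1}$ and $X'_{cb}=X_{cb}$. In a $\g$-bundle they would commute. However,
$$
X'_{ca}X'_{cb}\,z_{ab}=X'_{ca}\,z_{ac}=0,\qquad
X'_{cb}X'_{ca}\,z_{ab}=X_{cb}(z_{cb}-y_cy'_b)=-y_cy'_c\ne0 .
$$

\emph{Case 3, $c$ is maximal and $m\ge3$.} The fields $X'_{ca_j}$ give a hexagon of isomorphisms between the cores of $\Z^r$-weight $\alpha+\alpha'$ indexed by
$$
\{a_1,a_2\}\to\{c,a_2\}\leftarrow\{a_3,a_2\}\to\{a_3,c\}\leftarrow\{a_3,a_1\}\to\{c,a_1\}\leftarrow\{a_1,a_2\}.
$$
In a $\g$-bundle the composition around it is $\pm1$, by (\ref{core}). The twist multiplies the first arrow by $1/2$ and leaves the others unchanged. So this $P$-structure does not extend either.
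\end{proof}

In particular, Properties 1--3 of \cite{V1} alone do not suffice for $\Z$-graded manifolds of any degree $n\ge3$.

\section{Minimality}

\begin{definition}
A \emph{geometrization of rank $m$} is a faithful functor $G$ from $\Man$ to the category of $m$-fold vector bundles that preserves finite products and takes objects over a point to objects over a point.
\end{definition}

Our functors and that of \cite{V1} are geometrizations, once the vector fields are forgotten. Both conditions are needed for a lower bound. Without the first, one could use the single vector bundle dual to $\bigoplus_{\delta\in\Delta\setminus\{0\}}(\cO_\N)_\delta$; compare \cite{BCM}. Without the second, one could regard a purely even graded manifold simply as a manifold.

For $\gamma\in\Delta\setminus\{0\}$, let $\mathcal L_\gamma$ be the graded manifold over a point with one coordinate, of weight $\gamma$.

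\begin{theorem}\label{minimal}
Let $G$ be a geometrization of rank $m$, and let $\delta,\gamma\in\Delta\setminus\{0\}$.
\begin{enumerate}
\item We have $m\ge|\delta|$. Hence the least rank of a geometrization is $\ell$.
\item The bundle $G(\mathcal L_\gamma)$ has at least $\prod_i\binom{a_i(\delta)}{a_i(\gamma)}$ coordinates.
\item Suppose that each $G(\N)$ carries $p$ vector fields, of weights $\omega_1,\dots,\omega_p\in\Z^m$ independent of $\N$. Suppose that every morphism $G(\N)\to G(\N')$ commuting with them has the form $G(\varphi)$. Then $p\ge\sum_i\max(a_i(\delta)-1,0)$.
\end{enumerate}
If $\Delta$ has a greatest element $\delta$, the functor of Section \ref{ex1} attains all three bounds.
\end{theorem}

\begin{proof}
Morphisms between multiple vector bundles over a point are polynomial maps without constant term. The functor $G$ preserves zero morphisms, since these factor through the empty product. The addition $\mathcal L_\gamma\times\mathcal L_\gamma\to\mathcal L_\gamma$ is the identity on each axis, so the linear part of its image under $G$ is addition. Hence the map sending $c\in\K=\operatorname{End}(\mathcal L_\gamma)$ to the linear part of $G(c)$ is a unital ring homomorphism. In particular, for rational $c$ this linear part is the scalar $c$.

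1. Write $\delta=\alpha_{i_1}+\dots+\alpha_{i_k}$ with $k=|\delta|$. The product of the coordinates defines a non-zero morphism
$$
\mu:\mathcal L_{\alpha_{i_1}}\times\dots\times\mathcal L_{\alpha_{i_k}}\to\mathcal L_\delta .
$$
So $G(\mu)$ is a non-zero polynomial map in $k$ groups of variables. Let $f$ be its non-zero homogeneous part of lowest degree. Doubling one argument of $\mu$ doubles its value. Applying $G$ and comparing the terms of lowest degree, we see that $f$ has the same property. Thus $f$ is linear in each group.

It follows that some component of $G(\mu)$ contains a monomial $v_1\cdots v_k$, where $v_j$ is a coordinate of $G(\mathcal L_{\alpha_{i_j}})$. The weights $w_j$ of the $v_j$ are non-zero, and their sum lies in $\{0,1\}^m$. They therefore have disjoint supports, and $m\ge k$. The rank $\ell$ is attained by Corollary \ref{ordinary}.

2. Let $J\subset\{1,\dots,k\}$ satisfy $\sum_{j\in J}\alpha_{i_j}=\gamma$. Factor $\mu$ as $\nu\circ(\mu_J\times\mathrm{id})$. Here $\mu_J$ multiplies the arguments in $J$ and takes values in $\mathcal L_\gamma$, and $\nu$ multiplies the result by the remaining arguments. Both maps vanish when any one of their arguments vanishes. So each monomial of $G(\mu_J)$ or $G(\nu)$ contains a variable from each of the groups on which that map depends.

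The monomial $v_1\cdots v_k$ can therefore arise only from a monomial of $G(\nu)$ containing exactly one coordinate of $G(\mathcal L_\gamma)$. The pull-back of this coordinate contains $\prod_{j\in J}v_j$, so its weight is $\sum_{j\in J}w_j$. Different sets $J$ give different weights, and the number of these sets is the stated product.

3. Let $\lambda\in\Z^m$ be orthogonal to $\omega_1,\dots,\omega_p$. Multiplying the functions of weight $w$ by $2^{\langle\lambda,w\rangle}$ defines an automorphism of $G(\mathcal L_{\alpha_i})$ that commutes with the vector fields. So it equals $G(c)$ for some $c\in\K$.

If $i_j=i$, the linear part of $G(c-2^{\langle\lambda,w_j\rangle})$ is not invertible. As $\K$ is a field, $c=2^{\langle\lambda,w_j\rangle}$. Hence $\langle\lambda,w_j-w_{j'}\rangle=0$ whenever $i_j=i_{j'}$. Since $\lambda$ was arbitrary, these differences lie in the rational span of $\omega_1,\dots,\omega_p$. The $w_j$ are linearly independent, so the differences span a space of dimension $\sum_i\max(a_i(\delta)-1,0)$.

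Finally, let $\delta$ be the greatest element of $\Delta$, so that $a_i(\delta)=n_i$. In Section \ref{ex1} the rank is $r'=|\delta|$, the number of vector fields is $\sum_i(n_i-1)$, and $\F(\mathcal L_\gamma)$ has $\prod_i\binom{n_i}{a_i(\gamma)}$ coordinates.
\end{proof}

\end{document}
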